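# Riesz transforms characterize the Hardy space of every magnetic Schrödinger operator with nonnegative potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-(\nabla-ia)^2+V$, with Dirichlet conditions, on an arbitrary open subset of $\mathbb R^n$, where $a\in L^2_{\rm loc}$ and $0\le V\in L^1_{\rm loc}$. We prove that $f\in L^1$ belongs to the Hardy space $H^1_L$ if and only if $(\nabla-ia)L^{-1/2}f\in L^1$. The constants in the norm equivalence depend only on $n$.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^n$ be open, $a\in L^2_{\rm loc}(\Omega;\mathbb R^n)$, $0\le V\in L^1_{\rm loc}(\Omega)$ and $D=\nabla-ia$. Let $L$ be the self-adjoint operator obtained by closing the form $\int|Du|^2+V|u|^2$ on $C_c^\infty(\Omega)$, and let $\mathcal V$ be its form domain. Put
$$P_t^L=e^{-t\sqrt L},\qquad f^*=\sup_{t>0}|P_t^Lf|,\qquad H^1_L=\{f\in L^1(\Omega):f^*\in L^1\}.$$
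For $\Omega=\mathbb R^n$ this agrees with the Hardy spaces defined by the heat maximal function and by the area function [JYY].

The Riesz transform $R=DL^{-1/2}$ is a contraction on $L^2$ and has weak type $(1,1)$; see [O] or the Appendix. For $f\in L^1$, we write $Rf$ for its continuous extension $L^1\to L^{1,\infty}$.

For $L=-\Delta$ on $\mathbb R^n$, the theorem of Stein–Weiss and Fefferman–Stein [SW, FS] states that
$$H^1_L=\{f\in L^1:Rf\in L^1\}.\tag{1}$$
The problem is whether (1) holds in general.

**Previous results.** The inclusion $\subset$ is known on $\mathbb R^n$ for all $a$ and $V$ [DOY, JYY]. For $a=0$ and $\Omega=\mathbb R^n$, equality is known for:

- reverse Hölder potentials (Dziubański–Zienkiewicz [DZ1]);
- potentials satisfying two conditions, (D) and (K), relative to a covering by cubes, which include all potentials when $n=1$ (Dziubański–Preisner [DP2]);
- compactly supported $L^p$ potentials, $p>n/2$ [DP1], and more generally Green-bounded potentials [DZ2], for $n\ge3$.

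There are versions for constant magnetic fields [MPR] and for reverse Hölder potentials on the Heisenberg group [LLL]. Kania-Strojec and Preisner [KP] treat Bessel and Laguerre operators and the Dirichlet Laplacian on $\mathbb R^n_+$. They point out that the Riesz characterization is not known in the generality of the atomic theory. The most recent result, due to Hejna-Łyżwa [H] in the Dunkl setting, still assumes (D) and (K).

We remove the additional assumptions on the potential, the magnetic field and the domain.

**Theorem 1.** *There is $C_n$, depending only on $n$, such that for all $\Omega,a,V$ as above and all $f\in L^1(\Omega)$,*
$$C_n^{-1}\|f^*\|_1\le\|f\|_1+\|Rf\|_1\le C_n\|f^*\|_1 .$$
*In particular, (1) always holds.*

No condition on $V^{1/2}L^{-1/2}f$ is needed. By Hahn–Banach, Theorem 1 also gives the Fefferman–Stein decomposition of the dual: every bounded functional on $H^1_L$ has the form $f\mapsto\int fb_0+\int Rf\cdot b$ with $b_0,b\in L^\infty$.

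Without a magnetic field we prove a sharp comparison theorem that needs no geometry. Functions on $\Omega$ are always extended by zero.

**Theorem 2.** *Let $X$ be a $\sigma$-finite measure space and $\Omega\subset X$ a measurable set. Let $L_0\ge0$ and $L\ge0$ be self-adjoint on $L^2(X)$ and $L^2(\Omega)$, with $L$ injective. Assume:*

- *$e^{-sL_0}$ is positive and contractive on $L^1$;*
- *$0\le e^{-sL}w\le e^{-sL_0}w$ for $0\le w\in L^2(\Omega)$;*
- *$\|\sqrt{L_0}u\|_2\le\|\sqrt Lu\|_2$ for $u\in\operatorname{Dom}\sqrt L$.*

*Then $T=\sqrt{L_0}\,L^{-1/2}$ extends to $L^1$ with norm at most $2$, and*
$$\Big\|\sup_{t>0}\big|e^{-t\sqrt L}f-e^{-t\sqrt{L_0}}Tf\big|\Big\|_1\le\|f\|_1\qquad(f\in L^1(\Omega)).\tag{2}$$
*The constant $1$ is best possible.*

In this abstract setting the supremum is taken over rational $t$. For Schrödinger operators the bound $\|T\|_{1\to1}\le2$ is due to Dziubański [D], and $T$ was used for Green-bounded potentials in [DZ2]. The new assertion is (2).

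By (2), $f\in H^1_L$ if and only if $Tf\in H^1_{L_0}$. So any Riesz characterization for $L_0$ passes to $L$. For example, the theorem of Christ and Geller [CG] extends to $L_0+V$ for every sub-Laplacian $L_0$ on a stratified group and every $0\le V\in L^1_{\rm loc}$.

**Method.** We start from the idea of Dziubański, Preisner, Roncal and Stinga [DPRS, §4]. They compare a Poisson semigroup with a model semigroup by a cutoff, Duhamel's formula and subordination. They then show that the maximal function of the *difference* is bounded on all of $L^1$. Their argument needs a fixed region in which the two operators are close, and in general no such region exists.

For Theorem 2 we therefore apply the two semigroups to $L^{-1/2}f$ and compare their time derivatives.

With a magnetic field, the difference of the heat kernels has no sign. We then build both the cutoff and a gauge from the solution itself. The cut-off solution satisfies the free Cauchy–Riemann system up to integrable errors, and Duhamel's formula applies.

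## 2. Preliminaries

Implicit constants depend only on $n$. Write $\Lambda=\sqrt{-\Delta}$, $P_t=e^{-t\Lambda}$ with kernel $p_t$, and $R_0=\nabla\Lambda^{-1}$. Let $H^1$ be the classical Hardy space. The subordination formula is
$$P_t^L=\int_0^\infty\eta_t(s)e^{-sL}\,ds,\qquad \eta_t(s)=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}}.$$

The diamagnetic inequality [S, HS] states that $|e^{-sL}u|\le e^{s\Delta}|u|$. Hence $L$ is injective and $P_t^L$ is a strongly continuous contraction semigroup on $L^1$. Since $t|\partial_t\eta_t|\lesssim\eta_{t/2}$ and $p_{t/2}\lesssim p_t$, we also have
$$|P_t^Lu|\le P_t|u|,\qquad t|\partial_tP_t^Lu|\lesssim P_t|u|\qquad(u\in L^1+L^\infty).\tag{3}$$
We use versions of $P_t^Lu(x)$ that are continuous in $t>0$.

For $u,w\in\mathcal V$ and $\varphi\in C_c^\infty(\mathbb R^n)$, density of $C_c^\infty(\Omega)$ gives $\varphi u\in\mathcal V$ and $|u|\in W^{1,2}(\mathbb R^n)$. It also gives, on all of $\mathbb R^n$,
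$$D(\varphi u)=\varphi Du+u\nabla\varphi,\qquad \nabla(\bar uw)=\overline{Du}\,w+\bar u\,Dw,\qquad |\nabla|u||\le|Du|.\tag{4}$$
Since $u\in W^{1,1}_{\rm loc}(\Omega)$, we have $Du=0$ a.e. on $\{u=0\}$.

Fix $q=q(n)\in(\frac{n-1}n,1)$ and put $M_qg=(M|g|^q)^{1/q}$, where $M$ is the Hardy–Littlewood maximal operator. Then $M_q$ is bounded on $L^1$, $L^{1,\infty}$ and $L^2$, and $g\mapsto(M_qg)^q$ is subadditive. Consequently,
$$\gamma_j\to\gamma\text{ in }L^{1,\infty}+L^2\ \Longrightarrow\ \limsup M_q\gamma_j\le M_q\gamma\ \text{ a.e. along a subsequence.}\tag{5}$$

For $w$ on $\mathbb R^{n+1}_+$, let $B_{x,t}$ be the ball with centre $(x,t)$ and radius $t/4$, and set
$$\mathcal Nw(x)=\sup_{t>0}\ \operatorname{avg}_{B_{x,t}}|w|.$$
We use two classical facts [SW, FS].

First, if $w\ge0$ is subharmonic, the sub-mean-value inequalities for $w$ and for $w^q$ (the latter with a constant) give
$$\sup_tw(\cdot,t)\le\mathcal Nw\lesssim M_q\big(\sup_tw(\cdot,t)\big).\tag{6}$$

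Second, suppose $g$ and $R_0g$ lie in $L^1+L^2$, where $R_0$ is the Fourier multiplier $i\xi/|\xi|$. Stein–Weiss subharmonicity gives $|P_tg|^q\lesssim P_t[(|g|+|R_0g|)^q]$, so
$$\sup_t|P_tg|\le\mathcal N(P_tg)\lesssim M_qg+M_q(R_0g).\tag{7}$$

Applying (7) to $P_\varepsilon g$ and using (5) shows that the classical equivalence $\|g\|_{H^1}\approx\|g\|_1+\|R_0g\|_1$ also holds when $R_0g$ means the weak-type extension.

## 3. Proof of Theorem 2, and Theorem 1 for $a=0$ or $n=1$

Write $P_t^0=e^{-t\sqrt{L_0}}$. For $w\ge0$ define
$$Qw=\frac1{2\sqrt\pi}\int_0^\infty(e^{-sL_0}-e^{-sL})w\,\frac{ds}{s^{3/2}}\in[0,\infty].$$
With $z=t^2/4s$ we have $2\sqrt\pi s^{3/2}|\partial_t\eta_t(s)|=|1-2z|e^{-z}\le1$. So, for $u\in\operatorname{Dom}\sqrt L$,
$$\big|P_t^L\sqrt Lu-P_t^0\sqrt{L_0}u\big|=\big|\partial_t(P_t^0-P_t^L)u\big|\le Q|u|.\tag{8}$$

Let $f\in L^1\cap L^2$. Put $u_\varepsilon=(\varepsilon+\sqrt L)^{-1}f$ and $w_\varepsilon=\int_0^\infty e^{-\varepsilon s}P_s^L|f|\,ds$. Then $|u_\varepsilon|\le w_\varepsilon$, and
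$$\int(P_t^0-P_t^L)w_\varepsilon\le\int\big(w_\varepsilon-e^{-\varepsilon t}P_t^Lw_\varepsilon\big)=\int\!\!\int_0^te^{-\varepsilon s}P_s^L|f|\,ds\le t\|f\|_1 .$$
As $t\downarrow0$, $\eta_t(s)/t$ increases to $(2\sqrt\pi s^{3/2})^{-1}$. Monotone convergence therefore gives $\|Qw_\varepsilon\|_1\le\|f\|_1$. As $\varepsilon\downarrow0$, $Qw_\varepsilon$ increases to a function $m$ with $\|m\|_1\le\|f\|_1$.

Moreover, $\sqrt Lu_\varepsilon\to f$ and $\sqrt{L_0}u_\varepsilon\to Tf$ in $L^2$. Thus (8) yields
$$|P_t^Lf-P_t^0Tf|\le m\quad\text{a.e., for every }t>0.$$
Letting $t\to0$ gives $|f-Tf|\le m$. This proves both bounds on $L^1\cap L^2$. Density and Fatou's lemma extend them to $L^1$.

For sharpness, take $L_0=-\Delta$, $L=1-\Delta$ and $f\ge0$. Then $\int Tf=0$, so $\|f-Tf\|_1\ge\|f\|_1$. ∎

If $a=0$, apply Theorem 2 with $L_0=-\Delta$. We have $R=R_0T$ on $L^2$, hence on $L^1$, and
$$\|f^*\|_1\approx\|f\|_1+\|Tf\|_{H^1}\approx\|f\|_1+\|R_0Tf\|_1 .$$
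This is Theorem 1 for $a=0$. The same argument applies if $Rf$ is interpreted as a distribution.

If $n=1$, write $a=\theta'$ with $\theta\in W^{1,2}_{\rm loc}(\Omega)$. Multiplication by $e^{i\theta}$ reduces Theorem 1 to the case $a=0$.

## 4. Three lemmas

From now on $n\ge2$. The symbols $\nabla,\Delta,\operatorname{div}$ act in all the variables $(t,x)$, and a subscript $x$ marks the spatial operators. Let $G$ be the Dirichlet Green function of $-\Delta$ on $\mathbb R^{n+1}_+$.

**Lemma 3.** *(a) For a finite complex measure $\nu$ on $\mathbb R^{n+1}_+$,*
$$\|\mathcal N(t^{-1}G\nu)\|_1+\|\mathcal N(\nabla G\nu)\|_1\lesssim\|\nu\|.$$
*(b) If $w\ge0$, $-\Delta w\ge0$ and $\int w(x,t)\,dx\le Kt$ for all $t$, then $-\Delta w$ has mass at most $K$, and $\|\mathcal N(w/t)\|_1\lesssim K$.*

*Proof.* (a) Let $Z=(z,\tau)$, $Y=(y,s)$ and $\bar Y=(y,-s)$. We have
$$G(Z,Y)=c_n\big(|Z-Y|^{1-n}-|Z-\bar Y|^{1-n}\big),\qquad |Z-\bar Y|^2-|Z-Y|^2=4\tau s.$$
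The mean value theorem gives
$$\tau^{-1}G(Z,Y)+|\nabla_ZG(Z,Y)|\lesssim\frac{s}{|Z-Y|^n\,|Z-\bar Y|}.$$
Put $d=t+s+|x-y|$. On $B_{x,t}$ we have $|Z-\bar Y|\approx d$, and the average of $|Z-Y|^{-n}$ is $\lesssim d^{-n}$. So $\mathcal N$ of the kernel is $\lesssim s(s+|x-y|)^{-n-1}$, whose integral in $x$ is a constant.

(b) The Riesz decomposition gives $w=G\nu+P_t\sigma+ct$, with $\nu=-\Delta w$, $\sigma\ge0$ and $c\ge0$. The hypothesis forces $c=0$ and $\sigma=0$. Since $\int G((x,t),Y)\,dx=\min(t,s)$, we get $\int\min(1,s/t)\,d\nu\le K$. Let $t\to0$ and apply (a). ∎

The next lemma uses Calderón's maximal function [C]. For related results on roots of Sobolev functions, see [M]. Write $I_1=\int_0^\infty P_s\,ds$.

**Lemma 4.** *If $g\in H^1$ and $v=I_1g\ge0$, then*
$$\iint\frac{|\sqrt{v(x)}-\sqrt{v(y)}|^2}{|x-y|^{n+1}}\,dx\,dy\lesssim\|g\|_{H^1}.$$

*Proof.* Fix $1<p<\frac n{n-1}$, so that $p<2$. Put
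$$\mathcal Cv(x)=\sup_{r>0}r^{-1}\big(\operatorname{avg}_{B(x,r)}|v-v(x)|^p\big)^{1/p}.$$
We claim that $\|\mathcal Cv\|_1\lesssim\|g\|_{H^1}$. By atomic decomposition, sublinearity and scaling, it suffices to treat $w=I_1b$ for an atom $b$ on the unit ball. Then $|w(x)|\lesssim(1+|x|)^{-n}$, $\|\nabla_xw\|_2\lesssim1$, and $|\nabla_xw(x)|\lesssim|x|^{-n-1}$ for $|x|>2$.

On $|x|\le4$, use $\mathcal Cw\lesssim(M|\nabla_xw|^p)^{1/p}\in L^2$. For $|x|>4$, treating $r\le|x|/2$ and $r>|x|/2$ separately gives $\mathcal Cw(x)\lesssim|x|^{-1-n/p}$, which is integrable there. This proves the claim.

By symmetry, we may restrict the double integral to $v(y)<v(x)$. There
$$|\sqrt{v(x)}-\sqrt{v(y)}|^2\le\min\big\{v(x),\ v(x)^{1-p}|v(x)-v(y)|^p\big\}.$$
Split at $|x-y|=r$ and sum over dyadic annuli. The integral in $y$ is then
$$\lesssim (r/v(x))^{p-1}\,\mathcal Cv(x)^p+v(x)/r.$$
The choice $r=v(x)/\mathcal Cv(x)$ bounds it by a constant times $\mathcal Cv(x)$. ∎

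The last lemma is the Duhamel step. For $b$ on $\mathbb R^n$, put
$$[b]_r=\int\big(\operatorname{avg}_{B(x,r/8)}|b|^2\big)^{1/2}dx\ \ge\ \|b\|_1 .$$

**Lemma 5.** *Let $W=(W_0,W')\in C([0,\infty);L^2(\mathbb R^n;\mathbb C^{1+n}))$, with $\|W(t)\|_2\to0$ as $t\to\infty$. Suppose that, in distributions,*
$$\partial_tW_0+\operatorname{div}_xW'=E_0,\qquad\partial_tW'-\nabla_xW_0=E',\tag{9}$$
*and that $K=\|E_0\|_{L^1(\mathbb R^{n+1}_+)}+\int_0^\infty[E'(s)]_{s+\varepsilon}\,ds$ is finite for some $\varepsilon\ge0$. Then $g=W_0(0)+\int_0^\infty P_sE_0(s)\,ds$ satisfies*
$$\|g-W_0(0)\|_1+\|R_0g+W'(0)\|_1+\|\mathcal N(W_0-P_tg)\|_1\lesssim K.$$

*Proof.* The first term is at most $K$. For the others, take Fourier transforms in $x$; the identities below hold in $L^2_{\rm loc}(d\xi)$. Put
$$\lambda=|\xi|,\qquad w=-i\xi\cdot\widehat{W'}/\lambda,\qquad F=-i\xi\cdot\widehat{E'}/\lambda,\qquad\Pi=\xi\xi^{T}/\lambda^2 .$$
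Then (9) becomes
$$(\partial_t\mp\lambda)(\widehat W_0\pm w)=\widehat E_0\pm F,\qquad\partial_t(1-\Pi)\widehat{W'}=(1-\Pi)\widehat{E'}.$$
Duhamel's formula and the decay at infinity give
$$
\begin{aligned}
(\widehat W_0+w)(t)&=-\int_t^\infty e^{-(s-t)\lambda}(\widehat E_0+F)\,ds,\\
(\widehat W_0-w)(t)&=e^{-t\lambda}(\widehat W_0-w)(0)+\int_0^te^{-(t-s)\lambda}(\widehat E_0-F)\,ds,\\
(1-\Pi)\widehat{W'}(0)&=-(1-\Pi)\int_0^\infty\widehat{E'}\,ds.
\end{aligned}
$$
The symbol of $G$ is $(e^{-|t-s|\lambda}-e^{-(t+s)\lambda})/2\lambda$. Add the first two identities, and eliminate $w(0)$ using the first at $t=0$. This gives
$$W_0=P_tg-\partial_tGE_0+\operatorname{div}_xGE'.$$
Lemma 3(a) now bounds the third term of the conclusion.

The first identity at $t=0$, multiplied by $i\xi/\lambda$, and the third identity give
$$R_0g+W'(0)=-\int_0^\infty E'(s)\,ds+\Pi\int_0^\infty(1-P_s)E'(s)\,ds.$$
The multiplier $\Pi$ maps $H^1$ to $L^1$. It therefore suffices to show that $\|(1-P_s)b\|_{H^1}\lesssim[b]_r$ for $s\le r$.

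Let $b_x=b\mathbf 1_{B(x,r/8)}$. The function $(1-P_s)b_x$ has integral zero and $L^2$ norm at most $\|b_x\|_2$. At points $y$ with $|y-x|>r$, it is $\lesssim r|y-x|^{-n-1}\|b_x\|_1$ in modulus. Hence it is a multiple of a molecule, with $H^1$ norm $\lesssim r^{n/2}\|b_x\|_2$. Now integrate the identity $b=|B(0,r/8)|^{-1}\int b_x\,dx$. ∎

## 5. Proof of Theorem 1 for $n\ge2$

Let $0\ne f\in L^1(\Omega)$ and
$$A=\min\{\|f^*\|_1,\ \|f\|_1+\|Rf\|_1\}\ \ge\ \|f\|_1.$$
We may assume $A<\infty$. Define
$$u=\int_0^\infty P_s^Lf\,ds,\qquad U=P_t^Lu,\qquad h=P_t|u|,\qquad\psi=P_t\sqrt{|u|},\qquad k=\psi^2 .$$
Here $|u|\le I_1|f|\in L^1+L^\infty$ and $U_t:=\partial_tU=-P_t^Lf$. The functions $h$ and $\psi$ are positive and harmonic. By (3) and Jensen's inequality,
$$|U|\le h,\qquad t|U_t|\lesssim h,\qquad k\le h.\tag{10}$$

We use the approximations
$$u_j=\int_{1/j}^jP_s^Lf\,ds\in\mathcal V\cap L^1,\qquad f_j=\sqrt Lu_j=P^L_{1/j}f-P_j^Lf.$$
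They satisfy $\|f_j\|_1\le2\|f\|_1$. Also $u_j\to u$ in $L^1+L^\infty$ and $Rf_j\to Rf$ in $L^{1,\infty}+L^2$. The harmonic functions $h_j=P_t|u_j|$ converge to $h$ locally uniformly, with all derivatives.

### Step 1. Differential identities

For $Y=P_t^Ly$ with $y\in L^2$, put
$$\mathbf DY=(Y_t,DY),\qquad J=(J_0,J')=\bar Y\,\mathbf DY,\qquad e_Y=|\mathbf DY|^2+V|Y|^2.$$
Use (4), and test $LY=Y_{tt}$ against $\varphi Y$. In distributions on the whole half-space $\mathbb R^{n+1}_+$, this gives
$$\nabla|Y|^2=2\operatorname{Re}J,\qquad\operatorname{div}J=e_Y,\qquad\partial_tJ'-\nabla_xJ_0=\overline{Y_t}\,DY-Y_t\,\overline{DY}.\tag{11}$$
The magnetic field does not appear, because only $\partial_t$ is commuted with $D$.

By the semigroup property, (11) holds for $Y=P_t^Lf$. It also holds for $Y=U$, with $DU:=RP_t^Lf$. Indeed, $P_t^Lu_j\to U$ in $L^\infty$ and $P_t^Lf_j\to P_t^Lf$ in $L^2$, uniformly for $t\ge\varepsilon$. So $\mathbf DP_t^Lu_j$ and $V^{1/2}P_t^Lu_j$ converge in $L^2$, and we can pass to the limit.

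In both cases $|Y|^2\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$ and $\Delta|Y|^2=2e_Y\in L^1_{\rm loc}$. The chain rule gives
$$\Delta(|Y|^2+\delta)^{1/2}=\frac{e_Y}{(|Y|^2+\delta)^{1/2}}-\frac{|\operatorname{Re}J|^2}{(|Y|^2+\delta)^{3/2}}\ge0.$$
Thus $|U|$ and $|U_t|$ are subharmonic.

### Step 2. The modulus $|u|$ lies in $I_1H^1$

By (3), $h_j\ge|P_t^Lu_j|$. Moreover,
$$\int(h_j-|P_t^Lu_j|)\,dx=\|u_j\|_1-\|P_t^Lu_j\|_1\le\|u_j-P_t^Lu_j\|_1\le2t\|f\|_1.\tag{12}$$
Fatou's lemma gives
$$\int(h-|U|)\,dx\le2tA.\tag{13}$$
We claim that
$$\big\|\sup_t|\partial_th|\big\|_1\lesssim A.\tag{14}$$

*Case $A=\|f\|_1+\|Rf\|_1$.* By (12), $\||u_j|-P_t|u_j|\|_1\le4t\|f\|_1$. So $g_j=\Lambda|u_j|\in L^2$ satisfies $\|g_j\|_1\le4\|f\|_1$. By (4), $|R_0g_j|\le|Du_j|=|Rf_j|$. Then (7) and (5) give, along a subsequence,
$$\sup_t|\partial_th|\lesssim\liminf_jM_qg_j+M_q(Rf).$$
Fatou's lemma proves (14).

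*Case $A=\|f^*\|_1$.* The function $w=h-|U|$ is nonnegative and superharmonic. By (13) and Lemma 3(b), $\|\mathcal N(w/t)\|_1\lesssim A$. Let $\phi$ be a standard radial bump of integral $1$ on $B_{x,t}$. The mean value property gives
$$\partial_th(x,t)=\iint\phi\,\partial_t|U|-\iint w\,\partial_t\phi .$$
Hence, by (6),
$$\sup_t|\partial_th|\lesssim\mathcal NU_t+\mathcal N(w/t)\lesssim M_qf^*+\mathcal N(w/t).$$
This proves (14) in the second case.

By (14), $-\partial_th=P_tg$ for some $g$ with $\|g\|_{H^1}\lesssim A$. Since $h\to0$ as $t\to\infty$, it follows that $|u|=I_1g$. The function $h-k$ is the variance of $\sqrt{|u|}$ under the Poisson kernel. So Lemma 4 yields
$$\int(h-k)\,dx=\frac12\iint p_{2t}(y-z)\big|\sqrt{|u(y)|}-\sqrt{|u(z)|}\big|^2\,dy\,dz\lesssim tA.\tag{15}$$

### Step 3. A weighted energy estimate

Put
$$w_1=h-|U|^2/h,\qquad w_2=h-k^2/h,\qquad w_3=h-k.$$
Then $0\le w_1\le2(h-|U|)$ and $0\le w_2\le2w_3$. By (11) and the harmonicity of $h$ and $\psi$,
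$$
\begin{aligned}
-\Delta w_1&=\frac2h\Big(\Big|\mathbf DU-U\frac{\nabla h}h\Big|^2+V|U|^2\Big),\\
-\Delta w_2&=\frac2h\Big(\Big|\nabla k-k\frac{\nabla h}h\Big|^2+2k|\nabla\psi|^2\Big),\\
-\Delta w_3&=2|\nabla\psi|^2.
\end{aligned}
$$
By (13), (15) and Lemma 3(b), each right side has integral $\lesssim A$, and
$$\big\|\mathcal N\big((w_1+w_2)/t\big)\big\|_1\lesssim A.\tag{16}$$

Define the weight
$$\Phi=k^2/h^3\le1/h.$$
Since $|\nabla k|^2/h\le4|\nabla\psi|^2$ and $|U|\le h$, we have
$$\Phi|\nabla h|^2\le\frac2h\Big|\nabla k-k\frac{\nabla h}h\Big|^2+8|\nabla\psi|^2,\qquad \Phi|\mathbf DU|^2\le\frac2h\Big|\mathbf DU-U\frac{\nabla h}h\Big|^2+2\Phi|\nabla h|^2 .$$
Therefore the functions
$$\alpha=(\Phi e_U)^{1/2},\qquad\beta=\Phi^{1/2}(|U_t|+|\nabla h|)+|\nabla\psi|$$
satisfy
$$\iint_{\mathbb R^{n+1}_+}(\alpha^2+\beta^2)\lesssim A.\tag{17}$$

### Step 4. The cut-off field

Let $J=\bar U\,\mathbf DU$ and $W=\Phi J$. The factor $\Phi\bar U$ serves as both cutoff and gauge. Since $\Phi|U|\le1$,
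$$|W_0|\le|P_t^Lf|,\qquad|W'|\le|RP_t^Lf|.\tag{18}$$
Also, $W$ is continuous from $(0,\infty)$ to $L^2$ and tends to $0$ at infinity. By (11), it satisfies (9) with
$$E_0=\Phi e_U+\nabla\Phi\cdot J,\qquad E'=\Phi\big(\overline{U_t}DU-U_t\overline{DU}\big)+J'\partial_t\Phi-J_0\nabla_x\Phi .$$
Because $\Phi^{1/2}h/\psi=\psi/\sqrt h\le1$, we have
$$h|\nabla\Phi|\le\Phi\big(3|\nabla h|+4h|\nabla\psi|/\psi\big)\le4\Phi^{1/2}\beta .$$
It follows that $|E_0|\lesssim\alpha^2+\alpha\beta$ and $|E'|\lesssim\alpha\beta$. In particular, $\|E_0\|_1\lesssim A$.

The functions $|U_t|$, $|\nabla h|$ and $|\nabla\psi|$ are subharmonic. By Harnack's inequality, $\Phi$ is comparable to a constant on each $B_{x,s}$. Hence, for a.e. $(y,s)$ with $|y-x|<s/8$,
$$\beta(y,s)\lesssim\tilde\beta(x,s):=\big(\operatorname{avg}_{B_{x,s}}\beta^2\big)^{1/2}.$$
Fubini's theorem gives $\|\tilde\beta\|_2\lesssim\|\beta\|_2$. By Cauchy–Schwarz and (17),
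$$\int_0^\infty[E'(s)]_s\,ds\lesssim\|\tilde\beta\|_2\,\|\alpha\|_2\lesssim A.$$

Lemma 5 therefore applies to $W^\varepsilon(t)=W(t+\varepsilon)$ for every $\varepsilon>0$. It gives $g_\varepsilon\in L^1$ with
$$\|g_\varepsilon-W_0(\varepsilon)\|_1+\|R_0g_\varepsilon+W'(\varepsilon)\|_1+\|\mathcal N(W_0^\varepsilon-P_tg_\varepsilon)\|_1\lesssim A.\tag{19}$$

### Step 5. The bound $\|f^*\|_1\lesssim\|f\|_1+\|Rf\|_1$

By (7), (18) and (19),
$$\mathcal NW_0^\varepsilon\lesssim M_q(RP_\varepsilon^Lf)+m_\varepsilon,\qquad m_\varepsilon\ge0,\quad\|m_\varepsilon\|_1\lesssim A.$$
As $\varepsilon\to0$, we have $RP_\varepsilon^Lf\to Rf$ in $L^{1,\infty}$. Also $W_0^\varepsilon\to W_0$ in $L^1_{\rm loc}$, so $\mathcal NW_0\le\liminf\mathcal NW_0^\varepsilon$. By (5) and Fatou's lemma,
$$\|\mathcal NW_0\|_1\lesssim\|Rf\|_1+A.\tag{20}$$

We now remove the cutoff. Where $w_1+w_2\le h/2$, we have $|U|^2\ge h^2/2$ and $k^2\ge h^2/2$, so $|U_t|\le2\sqrt2\,|W_0|$. Elsewhere, (10) gives $|U_t|\lesssim h/t\le2(w_1+w_2)/t$. Thus, in both cases,
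$$|U_t|\lesssim|W_0|+(w_1+w_2)/t.$$
Since $f^*\le\mathcal NU_t$ a.e. by (6), estimates (16) and (20) give the desired bound.

### Step 6. The bound $\|Rf\|_1\lesssim\|f^*\|_1$

By (18) and (6), $\mathcal NW_0^\varepsilon\lesssim M_qf^*$. So (19) gives $\|g_\varepsilon\|_{H^1}\lesssim\|f^*\|_1$. Since $R_0$ maps $H^1$ to $L^1$, a second use of (19) gives
$$\|W'(\varepsilon)\|_1\lesssim\|f^*\|_1.$$
Along a sequence $\varepsilon\to0$, we have $h\to|u|$, $k\to|u|$, $U\to u$ and $RP_\varepsilon^Lf\to Rf$ almost everywhere. Hence $|W'(\varepsilon)|\to|Rf|$ a.e. on $\{u\ne0\}$, and
$$\int_{\{u\ne0\}}|Rf|\lesssim\|f^*\|_1.$$

Apply this inequality with $f_j$ in place of $f$, so that $u$ is replaced by $u_j$. We have $Rf_j=Du_j=0$ a.e. on $\{u_j=0\}$, and $f_j^*\le2f^*$. Therefore $\|Rf_j\|_1\lesssim\|f^*\|_1$. Fatou's lemma completes the proof of Theorem 1. ∎

## Appendix. Weak type $(1,1)$

This estimate is not new. We include a proof in our setting, by the obstacle method of [OSS]; see also [O].

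Let $f\in L^1\cap L^2$, let $\lambda,\varepsilon,c>0$, and put $S=\sqrt L+\varepsilon$. For $z\in\mathbb C$, let $b(z)$ be the projection of $cz$ onto the closed disc of radius $\lambda$, and let $\sigma(z)=z-b(z)/c$. Then $\sigma$ is 1-Lipschitz and $|\sigma(z)|=|z|-|b(z)|/c$.

The map $v\mapsto(S+c)^{-1}(f+c\sigma(v))$ is a strict contraction on $L^1\cap L^2$. Let $v_c$ be its fixed point, and put $g_c=b(v_c)$ and $w_c=\sigma(v_c)$. Then $Sv_c+g_c=f$. Taking $L^1$ norms in the fixed point equation gives $\|g_c\|_1\le\|f\|_1$, and hence $\|g_c\|_2^2\le\lambda\|f\|_1$.

Where $w_c\ne0$, we have $g_c=\lambda w_c/|w_c|$. So $|\{w_c\ne0\}|\le\|f\|_1/\lambda$ and $\operatorname{Re}\langle g_c-g_d,w_c-w_d\rangle\ge0$. Therefore
$$\varepsilon\|v_c-v_d\|_2^2\le|\langle g_c-g_d,\ g_c/c-g_d/d\rangle|\to0\qquad(c,d\to\infty).$$

In the limit, $f=Sv+g$ with $v\in\mathcal V$, $|\{v\ne0\}|\le\|f\|_1/\lambda$ and $\|g\|_2^2\le\lambda\|f\|_1$. On $\{v=0\}$ we have $DS^{-1}f=DS^{-1}g$ a.e. Chebyshev's inequality gives $|\{|DS^{-1}f|>\lambda\}|\le2\|f\|_1/\lambda$. Let $\varepsilon\to0$. ∎
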